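\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pt}{\partial_t}
\newcommand{\ut}{u_\tau}
\newcommand{\Tm}{T_{\max}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-delay limit: critical power and global convergence]{Non-delay limit for the nonlinear damped wave equation: the energy-critical power and a criterion for global convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ut$ solve $\tau\pt^2u+\pt u-\Delta u=\mu|u|^{p-1}u$ on $\R^d$, and let $v$ solve the heat equation obtained at $\tau=0$. For energy-subcritical $p$, Inui and Machihara proved that $\ut\to v$ in the energy space locally in time, and globally in time if $p>1+4/d$ and $v$ decays. We prove convergence for the energy-critical power in all dimensions $d\ge3$, and for every $p>1$ in the defocusing case. We also determine exactly when the convergence is uniform on $[0,\infty)$ for all approximating data. In the defocusing case it always is. In the focusing case it is if and only if $p\ge1+4/d$ and $v$ decays in $H^1$. In these cases the optimal $L^2$-rate $o(\tau^{1/2})$ holds globally in time. For subcritical powers the existence time converges as well.
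\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns the behavior as $\tau\to0$ of real-valued solutions to
\begin{equation}\label{NLDW}\tag{NLDW$_\tau$}
\begin{cases}
\tau\pt^2\ut+\pt\ut-\Delta\ut=\mu|\ut|^{p-1}\ut,& t>0,\ x\in\R^d,\\
(\ut(0),\pt\ut(0))=(f_\tau,g_\tau),
\end{cases}
\end{equation}
where $d\ge1$, $p>1$, and $\mu=1$ (focusing) or $\mu=-1$ (defocusing). The parameter $\tau>0$ is the delay in Cattaneo's law of heat conduction. Removing it gives
\begin{equation}\label{NLH}\tag{NLH}
\pt v-\Delta v=\mu|v|^{p-1}v,\qquad v(0)=f.
\end{equation}
The $L^2$-critical and the energy-critical powers are
\[
p_0:=1+\frac4d,\qquad p_1:=1+\frac4{d-2}\quad(p_1:=\infty\text{ if }d\le2).
\]

For linear equations this singular limit goes back at least to Kisy\'nski \cite{Kis63}; see \cite{Ike03,ChHa04} for later error estimates. Semilinear problems were studied, among others, by Esham and Weinacht \cite{EsWe88} and Najman \cite{Naj93}. The closest earlier work, and to our knowledge the strongest in the energy space on $\R^d$, is that of Inui and Machihara \cite{InMa21}, who named the problem the \emph{non-delay limit}. They assume $p<p_1$. On compact time intervals they prove convergence in $H^1$, and convergence in $L^2$ with rate $O(\tau^{1/2})$. They prove convergence in $H^1$ uniformly on $[0,\infty)$, without a rate, when in addition $p>p_0$ and $\|v(t)\|_{H^1}\to0$.

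This leaves open the powers $p\ge p_1$, the global problem for $p\le p_0$, the necessity of the decay assumption, and the rate on $[0,\infty)$. We address all four.

\subsection{Main result}
Throughout the paper $p$ is finite and
\begin{equation}\label{range}
\mu=-1,\ p>1,\qquad\text{or}\qquad\mu=1,\ 1<p\le p_1.
\end{equation}
Put $X:=H^1\cap L^{p+1}$, so that $X=H^1$ if $p\le p_1$. Let $f,f_\tau\in X$ and $g_\tau\in L^2$. We write $\Tm$ for the maximal existence time of $v$. If $p\le p_1$, then $\ut$ is the maximal strong solution and $T_\tau$ is its existence time. If $\mu=-1$ and $p>p_1$, then $\ut$ is \emph{any} global weak solution satisfying the energy inequality, and $T_\tau=\infty$. These notions are recalled in Section~\ref{sec:local}.

We use two conditions on the data as $\tau\to0$. The first implies the second.
\begin{itemize}
\item[(A)] $(f_\tau,\tau^{1/2}g_\tau)\to(f,0)$ in $X\times L^2$.
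\item[(B)] $f_\tau\to f$ in $L^2$, and $\limsup_{\tau\to0}(\|f_\tau\|_X+\tau^{1/2}\|g_\tau\|_{L^2})<\infty$.
\end{itemize}
The condition that governs the global problem is the following.
\begin{itemize}
\item[(G)] Either $\mu=-1$; or $\mu=1$, $p\ge p_0$, $\Tm=\infty$, and $\|v(t)\|_{H^1}\to0$ as $t\to\infty$.
\end{itemize}
An interval $I$ is called \emph{admissible} if $I=[0,T]$ with $0<T<\Tm$, or if $I=[0,\infty)$ and (G) holds.

We begin with the $L^2$-estimate.

\begin{theorem}[$L^2$-convergence with rate]\label{thm:L2}
Let $I$ be admissible. Assume \textup{(A)}, or assume \textup{(B)} and $p\ne p_1$. Then, for all small $\tau$, we have $I\subset[0,T_\tau)$ and
\begin{equation}\label{rate}
\|\ut-v\|_{L^\infty(I;L^2)}+\|\nabla(\ut-v)\|_{L^2(I;L^2)}\lesssim\|f_\tau-f\|_{L^2}+\tau^{1/2}.
\end{equation}
Under \textup{(A)}, the last term can be replaced by $o(\tau^{1/2})$.

This rate is optimal. For every positive function $\rho$ with $\rho(\tau)\to0$ as $\tau\to0$, there is $f\in X$ such that, for $(f_\tau,g_\tau)=(f,0)$,
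\begin{equation}\label{sharp}
\limsup_{\tau\to0}\frac{\|(\ut-v)(2\tau)\|_{L^2}}{\tau^{1/2}\rho(\tau)}
=\limsup_{\tau\to0}\frac{\|\nabla(\ut-v)(2\tau)\|_{L^2}}{\rho(\tau)}=\infty.
\end{equation}
\end{theorem}

\begin{remark}
Condition (B) is not enough when $\mu=1$ and $p=p_1$. Let $U$ be a solution for $\tau=1$ that blows up in finite time (see \cite{Inu19}). Then
\begin{equation}\label{scale}
\ut(t,x)=\tau^{-\frac{d-2}4}U(t/\tau,x/\tau^{1/2})
\end{equation}
satisfies (B) with $f=0$, and $T_\tau\to0$. In particular, the uniform bound \cite[Theorem 1.1]{InMa21}, on which the proofs in that paper rest, is false at the focusing critical power.
\end{remark}

For convergence in the energy space we set
\[
D_\tau(I):=\|\ut-v\|_{L^\infty(I;X)}+\tau^{1/2}\|\pt\ut\|_{L^\infty(I;L^2)}+\|\pt\ut-\pt v\|_{L^2(I;L^2)}.
\]

\begin{theorem}[$H^1$-convergence]\label{thm:H1}
Assume \textup{(A)}. Then $\liminf_{\tau\to0}T_\tau\ge\Tm$, and $D_\tau([0,T])\to0$ as $\tau\to0$ for every $T<\Tm$.
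\end{theorem}

This covers $p=p_1$ with both signs in every dimension $d\ge3$, and all defocusing supercritical powers. By \eqref{sharp}, there is no rate valid for all $f\in X$. The next theorem is our main result.

\begin{theorem}[Global $H^1$-convergence]\label{thm:global}
For $d\ge1$, $(\mu,p)$ as in \eqref{range}, and $f\in X$, the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \textup{(G)} holds.
\item[(ii)] $\Tm=\infty$ and, for every family of data satisfying \textup{(A)}, we have $T_\tau=\infty$ for small $\tau$ and $D_\tau([0,\infty))\to0$ as $\tau\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the defocusing problem requires no hypothesis at all. For the focusing problem, the range $p_0<p<p_1$ of \cite[Theorem 1.4]{InMa21} extends to both endpoints, and the decay assumption is necessary. For $p<p_0$, statement (ii) fails for every $f$. Whenever (G) fails and $v$ is global, the convergence already fails in $L^\infty(0,\infty;H^1)$ for a family with $g_\tau=0$. No sign condition on $f$ is needed.
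\end{remark}

The weighted convergence of \cite[Theorem 1.5]{InMa21} also extends. For subcritical powers it needs only (B).

\begin{theorem}[$\dot H^1$-decay order]\label{thm:weight}
Let $p\le p_1$ and let \textup{(G)} hold. Assume \textup{(A)}, or assume \textup{(B)} and $p<p_1$. Then
\[
\lim_{\tau\to0}\ \sup_{t>0}\ t^{1/2}\bigl(\|\nabla(\ut-v)(t)\|_{L^2}+\tau^{1/2}\|\pt\ut(t)\|_{L^2}\bigr)=0,
\]
and $t^{1/2}\|\nabla v(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{theorem}

Finally, the lower bound for the existence time becomes an equality.

\begin{theorem}[Existence time]\label{thm:life}
If $p<p_1$ and \textup{(B)} holds, then $\lim_{\tau\to0}T_\tau=\Tm$.
\end{theorem}

We make no claim about the upper bound for $T_\tau$ when $\mu=1$ and $p=p_1$.

\subsection{Plan of proofs}
The proofs in \cite{InMa21} use Strichartz estimates that are uniform in $\tau$. We use energy estimates instead, and Strichartz estimates enter only in the local theory for fixed $\tau$.

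In Section~\ref{sec:conv} we first test the equation for $w=\ut-v$ against $w$, with the corrector $\tau(\pt\ut,w)$. Correctors of this kind are classical in hyperbolic relaxation; see, for example, \cite{BNP04}. The resulting error is $O(\tau)$ on the whole half-line, because $\pt\ut$ and $\pt v$ are bounded in $L^2_{t,x}$. We then pass from $L^2$ to $H^1$ by comparing energies, as Machihara, Nakanishi and Ozawa \cite{MNO02} did for the non-relativistic limit. Here the energy is not conserved, but the dissipated energy is the square of a Hilbert norm and can be treated like the gradient term. The potential energy is split as in the Brezis--Lieb lemma \cite{BrLi83}. This leaves the energy of $w$, which is coercive as long as $w$ is small, even when $p=p_1$.

In Section~\ref{sec:global} we show that (ii) makes $v$ a Lyapunov stable solution of \eqref{NLH}, and that stable solutions decay. For $p<p_0$, instability comes from the blow-up of slowly decaying data, as in \cite{Wei81,LeNi92}. For nonnegative solutions, the instability of nondecaying solutions belongs to the theory of threshold solutions \cite{Kaw96,QuSo19}. To treat all solutions, we bound $|v|$ pointwise by a geometric mean of the free heat flow and two perturbations of $v$. The underlying convexity is a differential form of H\"older's inequality in the Feynman--Kac formula.

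Section~\ref{sec:life} combines Levine's concavity method \cite{Lev74} with the blow-up of the energy of $v$, in the spirit of the continuity results for parabolic blow-up times in \cite{Qui03}.

\section{Preliminaries}

\subsection{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $(\cdot,\cdot)$ for the $L^2$ pairing. Implicit constants never depend on small $\tau$. We set
\begin{gather*}
\cN(s):=|s|^{p-1}s,\qquad F(s):=\frac{|s|^{p+1}}{p+1},\qquad c_p:=2^{1-p},\\
\|\phi\|_Y:=\|\phi\|_2+\|\phi\|_{p+1},\qquad E(\phi):=\frac12\|\nabla\phi\|_2^2-\mu\int F(\phi)\,dx,\\
E_\tau(t):=E(\ut(t))+\frac\tau2\|\pt\ut(t)\|_2^2.
\end{gather*}

\subsection{Local existence}\label{sec:local}
We take the following facts from the literature.

If $p<p_1$, then \eqref{NLDW} has a unique maximal solution with $(\ut,\pt\ut)\in C([0,T_\tau);H^1\times L^2)$. If $T_\tau<\infty$, its norm in $H^1\times L^2$ is unbounded; see \cite{GiVe85,InMa21}.

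If $p=p_1$, there is a unique maximal solution with the same continuity such that
\begin{equation}\label{Znorm}
\|\ut\|_{Z(J)}:=\|\ut\|_{L^{\frac{2(d+1)}{d-2}}(J\times\R^d)}+\||\nabla|^{1/2}\ut\|_{L^{\frac{2(d+1)}{d-1}}(J\times\R^d)}
\end{equation}
is finite for compact $J\subset[0,T_\tau)$. If $T_\tau<\infty$, then $\|\ut\|_{Z([0,T_\tau))}=\infty$. See \cite{Inu19} for $d\le5$ and \cite{InWa19} for $d\ge6$. The sign $\mu$ plays no role in this theory, and \eqref{scale} reduces it to $\tau=1$.

In both cases
\begin{equation}\label{enu}
E_\tau(t)+\int_0^t\|\pt\ut\|_2^2\,ds\le E_\tau(0)\qquad(0\le t<T_\tau)
\end{equation}
holds with equality. If $\mu=-1$ and $p>p_1$, a weak solution means a distributional solution such that $(\ut,\pt\ut)$ is weakly continuous from $[0,\infty)$ to $X\times L^2$, takes the given data, and satisfies \eqref{enu}. Such solutions exist by the compactness method \cite{Lio69}.

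The solution of \eqref{NLH} belongs to $C([0,\Tm);X)$ and satisfies
\begin{gather}
E(v(t))+\int_0^t\|\pt v\|_2^2\,ds=E(f),\label{env}\\
\frac12\frac d{dt}\|v\|_2^2=-\|\nabla v\|_2^2+\mu\|v\|_{p+1}^{p+1}.\label{mass}
\end{gather}
For $\mu=-1$, it is the gradient flow in $L^2$ of the convex functional $E$, and $\Tm=\infty$ \cite{Bre73}. For $\mu=1$, it is the mild solution in $L^{p+1}$. It is classical for $t>0$ and bounded on $J\times\R^d$ for compact $J\subset(0,\Tm)$. If $\Tm<\infty$, then $\|v(t)\|_\infty\to\infty$ as $t\uparrow\Tm$, and also $\|v(t)\|_{H^1}\to\infty$ when $p<p_1$. See \cite{Wei81,BrCa96,QuSo19}.

We need continuation criteria whose threshold does not depend on $\tau$. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:cont}
Let $p\le p_1$. There is $\delta_0=\delta_0(d,p)>0$ such that the following hold for every $\phi\in H^1$.
\begin{enumerate}
\item[(i)] If $T_\tau<\infty$, then $\limsup_{t\uparrow T_\tau}(\|\ut(t)-\phi\|_{H^1}+\tau^{1/2}\|\pt\ut(t)\|_2)>\delta_0$.
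\item[(ii)] If $\Tm<\infty$, then $\limsup_{t\uparrow\Tm}\|v(t)-\phi\|_{H^1}>\delta_0$.
\end{enumerate}
\end{lemma}

\subsection{Lemmas}
For real $a\ne b$ we have
\begin{equation}\label{quot}
c_p\max\{|a|,|b|,|a-b|\}^{p-1}\le\frac{\cN(a)-\cN(b)}{a-b}\le p\max\{|a|,|b|\}^{p-1}.
\end{equation}
The lower bound follows from $a^p-b^p\ge a^{p-1}(a-b)$ when $a>b\ge0$, and from $|a|^p+|b|^p\ge c_p(|a|+|b|)^p$ when the signs differ.

Let $p\le p_1$ and $\theta:=\frac{d(p-1)}{2(p+1)}\in(0,1]$. Then $\theta=1$ only for $p=p_1$, and $\theta(p+1)\ge2$ exactly when $p\ge p_0$. The Gagliardo--Nirenberg inequality reads
\begin{equation}\label{GN}
\|\phi\|_{p+1}\lesssim\|\phi\|_2^{1-\theta}\|\nabla\phi\|_2^\theta.
\end{equation}
Applying it to the factor $\|\phi\|_{p+1}^2$, or to the factor $\|\phi\|_{p+1}^{2/\theta}$, we get
\begin{equation}\label{GN2}
\|\phi\|_{p+1}^{p+1}\lesssim
\begin{cases}
\|\phi\|_Y^{p-1}\|\phi\|_{H^1}^2&(1<p\le p_1),\\
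\|\phi\|_Y^{p-1}\|\nabla\phi\|_2^2&(p_0\le p\le p_1).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:form}
Let $p\le p_1$, let $K\subset L^{p+1}$ be precompact, and let $\eps>0$. There is $M$ such that
\[
\int|z|^{p-1}\phi^2\,dx\le\eps\|\nabla\phi\|_2^2+M\|\phi\|_2^2\qquad(z\in K,\ \phi\in H^1).
\]
\end{lemma}

\begin{proof}
The integral is at most $L^{p-1}\|\phi\|_2^2+C\|z1_{\{|z|>L\}}\|_{p+1}^{p-1}\|\phi\|_{H^1}^2$. As $L\to\infty$, the norm $\|z1_{\{|z|>L\}}\|_{p+1}$ tends to $0$ uniformly on $K$.
\end{proof}

\begin{lemma}\label{lem:v}
Let $I$ be admissible. Then $v$ is bounded in $X$ on $I$, $\pt v\in L^2(I;L^2)$, and
\[
\int_I\bigl(\|\nabla v\|_2^2+\|v\|_{p+1}^{p+1}\bigr)\,dt<\infty.
\]
The map $t\mapsto(\nabla v(t),v(t))\in L^2\times L^{p+1}$ is uniformly continuous on $I$ and has precompact range.
\end{lemma}

\begin{proof}
Only $I=[0,\infty)$ needs an argument. If $\mu=-1$, then \eqref{mass} bounds both $\|v\|_2$ and the integral. Hence $E(v(t))$ is nonnegative, nonincreasing and integrable, so it tends to $0$. If $\mu=1$, then (G) and \eqref{GN2} give $\|v\|_{p+1}^{p+1}\le\frac12\|\nabla v\|_2^2$ for large $t$, and \eqref{mass} again bounds the integral. In both cases $(\nabla v,v)\to0$ in $L^2\times L^{p+1}$ as $t\to\infty$. The remaining assertions follow from this, continuity, and \eqref{env}.
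\end{proof}

\begin{lemma}\label{lem:nl}
Let $I$ be admissible. There are $\delta\in(0,\infty]$ and $0\le\omega\in L^1(I)$, with $\delta=\infty$ if $\mu=-1$ and $\delta<\infty$ if $\mu=1$, such that
\begin{gather}
\mu\bigl(\cN(v(t)+\phi)-\cN(v(t)),\phi\bigr)+c_p\|\phi\|_{p+1}^{p+1}\le\tfrac12\|\nabla\phi\|_2^2+\omega(t)\|\phi\|_2^2,\label{nl}\\
\|\nabla\phi\|_2^2+\|\phi\|_{p+1}^{p+1}\lesssim E(\phi)+\|\phi\|_2^2\label{coer}
\end{gather}
for all $t\in I$ and all $\phi\in X$ with $\|\phi\|_Y\le\delta$.
\end{lemma}

\begin{proof}
For $\mu=-1$, use \eqref{quot} and take $\omega=0$. Let $\mu=1$. By \eqref{quot}, the left side of \eqref{nl} is at most
\[
C_1\int|v(t)|^{p-1}\phi^2\,dx+C_1\|\phi\|_{p+1}^{p+1}
\]
for some $C_1\ge1$. By \eqref{GN2}, we can choose $\delta$ so that the second term is at most $\frac14\|\phi\|_{H^1}^2$, and at most $\frac14\|\nabla\phi\|_2^2$ if $p\ge p_0$. This gives \eqref{coer}. Together with Lemma~\ref{lem:form}, it also gives \eqref{nl} on each compact subinterval of $I$, with constant $\omega$.

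It remains to treat large $t$ when $I=[0,\infty)$. Then $p\ge p_0$, and by \eqref{GN} the first term is at most
\[
C\|v(t)\|_{p+1}^{p-1}\|\phi\|_2^{2-2\theta}\|\nabla\phi\|_2^{2\theta}.
\]
If $\theta=1$, this is at most $\frac14\|\nabla\phi\|_2^2$ for large $t$. If $\theta<1$, it is at most
\[
\tfrac14\|\nabla\phi\|_2^2+C\|v(t)\|_{p+1}^m\|\phi\|_2^2,\qquad m:=\frac{p-1}{1-\theta}.
\]
Since $\theta(p+1)\ge2$, we have $m\ge p+1$. So $\|v\|_{p+1}^m$ is integrable by Lemma~\ref{lem:v}.
\end{proof}

\section{$L^2$- and $H^1$-convergence}\label{sec:conv}

Fix an admissible interval $I$, and take $\delta$ and $\omega$ from Lemma~\ref{lem:nl}. Assume (A), or assume (B) and $p\ne p_1$. Put $w:=\ut-v$ and
\[
J_\tau:=\{t\in I\cap[0,T_\tau):\ \|w(s)\|_Y\le\delta\text{ for all }s\in[0,t]\}.
\]
If $\mu=1$, then $\|w(0)\|_Y\to0$; under (B) this follows from \eqref{GN} with $\theta<1$. So for either sign, $J_\tau$ is an interval containing $0$ when $\tau$ is small. We prove the estimates on $J_\tau$ and then show that $J_\tau=I$.

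\subsection{Uniform bound and $L^2$-convergence}

\begin{proposition}\label{prop:L2}
For small $\tau$, with all time norms taken over $J_\tau$,
\begin{equation}\label{bound}
\|w\|_{L^\infty X}+\tau^{1/2}\|\pt\ut\|_{L^\infty L^2}+\|\pt\ut\|_{L^2L^2}+\|\pt w\|_{L^2L^2}\lesssim1
\end{equation}
and
\begin{multline}\label{L2est}
\|w\|_{L^\infty L^2}^2+\int_{J_\tau}\bigl(\|\nabla w\|_2^2+\|w\|_{p+1}^{p+1}\bigr)\,dt\\
\lesssim\|f_\tau-f\|_2^2+\tau\bigl(\tau\|\pt\ut\|_{L^\infty L^2}^2+\|\pt w\|_{L^2L^2}\bigr)
\lesssim\|f_\tau-f\|_2^2+\tau.
\end{multline}
\end{proposition}

\begin{proof}
The energy $E_\tau(0)$ is bounded. If $\mu=-1$, all terms on the left of \eqref{enu} are nonnegative. If $\mu=1$, the only negative term is bounded on $J_\tau$, because $\|\ut\|_{p+1}\le\|v\|_{p+1}+\delta$. Thus \eqref{enu} and Lemma~\ref{lem:v} give \eqref{bound}, except for the bound on $\|w\|_2$. That bound will follow from \eqref{L2est}.

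We have
\[
\tau\pt^2\ut+\pt w-\Delta w=\mu(\cN(\ut)-\cN(v)).
\]
Pairing with $w$ and setting $\Phi:=\frac12\|w\|_2^2+\tau(\pt\ut,w)$, we obtain
\[
\Phi'+\|\nabla w\|_2^2=\tau(\pt\ut,\pt w)+\mu(\cN(\ut)-\cN(v),w).
\]
This is legitimate for weak solutions too. Indeed, locally in time $\pt^2\ut\in L^\infty X^*$, $w\in L^\infty X$ and $\pt w\in L^2L^2$, so the product rule for $(\pt\ut,w)$ follows by mollifying $w$ in $x$. By \eqref{nl}, on $J_\tau$,
\[
\Phi'+\tfrac12\|\nabla w\|_2^2+c_p\|w\|_{p+1}^{p+1}\le\tau\|\pt\ut\|_2\|\pt w\|_2+\omega\|w\|_2^2.
\]
Moreover,
\[
\tfrac14\|w\|_2^2-\tau^2\|\pt\ut\|_2^2\le\Phi\le\|w\|_2^2+\tau^2\|\pt\ut\|_2^2.
\]
We integrate in time and apply Gronwall's inequality. Since $\omega\in L^1(I)$ and $\|\pt\ut\|_{L^2L^2}\lesssim1$, we get \eqref{L2est}.
\end{proof}

\subsection{Energy method for $H^1$-convergence}

\begin{proposition}\label{prop:H1}
Under \textup{(A)}, we have $D_\tau(J_\tau)\to0$ as $\tau\to0$.
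\end{proposition}

\begin{proof}
Subtract \eqref{env} from \eqref{enu} and expand $\ut=v+w$. For $t\in J_\tau$ this gives
\begin{equation}\label{diff}
E(w(t))+\frac\tau2\|\pt\ut(t)\|_2^2+\int_0^t\|\pt w\|_2^2\,ds\le E_\tau(0)-E(f)+R_1+R_2+R_3,
\end{equation}
where
\begin{gather*}
R_1:=-(\nabla v(t),\nabla w(t)),\qquad R_2:=-2\int_0^t(\pt v,\pt w)\,ds,\\
R_3:=\mu\int\bigl(F(v+w)-F(v)-F(w)\bigr)(t)\,dx.
\end{gather*}
By (A), $E_\tau(0)\to E(f)$. We show that each $R_j$ tends to $0$ uniformly in $t\in J_\tau$. We use only \eqref{bound}, Lemma~\ref{lem:v}, and the fact that $m_\tau:=\sup_{J_\tau}\|w\|_2\to0$. Fix $\eps\in(0,1)$.

By precompactness, there is a finite set of $C_c^\infty$ vector fields such that each $\nabla v(t)$, $t\in I$, is within $\eps$ of one of them in $L^2$. Integration by parts gives $|R_1|\le C\eps+C_\eps m_\tau$.

Next choose $\psi\in C_c^\infty(\operatorname{int}I\times\R^d)$ with $\|\pt v-\psi\|_{L^2(I;L^2)}\le\eps$. Since
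\[
\int_0^t(\psi,\pt w)\,ds=(\psi(t),w(t))-\int_0^t(\pt\psi,w)\,ds,
\]
we have $|R_2|\le C\eps+C_\eps m_\tau$.

Finally, $|F(v+w)-F(v)-F(w)|\lesssim|v|^p|w|+|v||w|^p$. Each $v(t)$ is within $\eps$ in $L^{p+1}$ of a member of a finite subset of $C_c^\infty$. Let $B$ be a ball containing the supports of these functions. H\"older's inequality gives
\[
|R_3|\le C\eps+C_\eps\int_B\bigl(|w(t)|+|w(t)|^p\bigr)\,dx.
\]
The last integral tends to $0$ uniformly, because $w\to0$ uniformly in $L^1(B)$ and $w$ is bounded in $L^{p+1}$.

Letting $\tau\to0$ and then $\eps\to0$, we see that the right side of \eqref{diff} tends to $0$ uniformly. Now add $\|w(t)\|_2^2$ to both sides of \eqref{diff} and use \eqref{coer}.
\end{proof}

\begin{proof}[Proof of \eqref{rate}, of Theorem~\ref{thm:H1}, and of \textup{(i)}$\Rightarrow$\textup{(ii)} in Theorem~\ref{thm:global}]
We claim that $J_\tau=I\cap[0,T_\tau)$ for small $\tau$. This is trivial if $\mu=-1$. If $\mu=1$, then $\sup_{J_\tau}\|w\|_Y\to0$. Under (A) this follows from Proposition~\ref{prop:H1}. Under (B) with $p<p_1$ it follows from Proposition~\ref{prop:L2} and \eqref{GN}. Hence $\|w\|_Y\le\delta/2$ on $J_\tau$ for small $\tau$, and the claim follows from the continuity of $w$.

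Suppose that $\tau$ is small and $T_\tau\in I$, so that $p\le p_1$. If $p<p_1$, then \eqref{bound} contradicts the blow-up alternative. If $p=p_1$, then (A) holds and $D_\tau([0,T_\tau))\le\delta_0$. This contradicts Lemma~\ref{lem:cont}(i) with $\phi=v(T_\tau)$. Therefore $J_\tau=I$.

Now \eqref{rate} follows from \eqref{L2est}. Under (A), Proposition~\ref{prop:H1} says that $D_\tau(I)\to0$. This proves Theorem~\ref{thm:H1} and the implication (i)$\Rightarrow$(ii). It also shows that the factor multiplying $\tau$ in the middle of \eqref{L2est} tends to $0$, which gives the rate $o(\tau^{1/2})$.
\end{proof}

For subcritical powers, (B) turns into (A) after a short time.

\begin{lemma}\label{lem:layer}
Let $I$ be admissible. Assume \textup{(A)}, or assume \textup{(B)} and $p<p_1$. There are times $t_\tau\to0$ such that
\[
\sup_{t\in I,\ t\ge t_\tau}\bigl(\|w(t)\|_{H^1}+\tau^{1/2}\|\pt\ut(t)\|_2\bigr)\to0.
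\]
\end{lemma}

\begin{proof}
Under (A), take $t_\tau=0$. Otherwise, Proposition~\ref{prop:L2} gives
\[
\eta_\tau:=\int_I\bigl(\|\nabla w\|_2^2+\tau\|\pt\ut\|_2^2\bigr)\,dt\to0.
\]
There is $t_\tau\in[0,\eta_\tau^{1/2}+\tau]$ at which the integrand is at most $\eta_\tau^{1/2}$. Since $\sup_I\|w\|_2\to0$ and $v(t_\tau)\to f$ in $H^1$, the data of $\ut(\cdot+t_\tau)$ satisfy (A). Apply Proposition~\ref{prop:H1} to these solutions, and use the uniform continuity of $\nabla v$ on $I$.
\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of \eqref{sharp}]
Choose $\tau_n\downarrow0$ such that $\rho(\tau_n)\le4^{-n}$ and such that $\lambda_n:=(4\tau_n)^{-1/2}$ satisfies $\lambda_1\ge2$ and $\lambda_{n+1}\ge\lambda_n+3$. Let $\chi$ be a real Schwartz function with $\|\chi\|_2=1$ and Fourier support in the unit ball. For $r_n\ge1$ put
\[
\psi_n(x):=\sqrt2\,r_n^{-d/2}\chi(x/r_n)\cos(\lambda_nx_1).
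\]
The Fourier support of $\psi_n$ lies in $\{||\xi|-\lambda_n|\le1/r_n\}$, and the $\psi_n$ are orthonormal. Taking $r_n$ large, we may assume that
\begin{equation}\label{psi}
\|(\Delta+\lambda_n^2)\psi_n\|_2+\|\psi_n\|_{p+1}\le2^{-n}.
\end{equation}
Then $f:=\sum_n2^{-n}\lambda_n^{-1}\psi_n$ belongs to $X$, and $a_n:=(f,\psi_n)=2^{1-n}\tau_n^{1/2}$.

Let $\tau=\tau_n$ with $n$ large. By Theorem~\ref{thm:H1}, $\ut$ and $v$ are bounded in $X$ on $[0,2\tau]$, uniformly in $n$. By \eqref{psi}, the functions $y_1:=(\ut,\psi_n)$ and $y_2:=(v,\psi_n)$ satisfy
\[
\tau y_1''+y_1'+\frac{y_1}{4\tau}=O(2^{-n}),\qquad y_2'+\frac{y_2}{4\tau}=O(2^{-n})
\]
on this interval, with $y_1(0)=y_2(0)=a_n$ and $y_1'(0)=0$. The homogeneous solutions are $a_n(1+\frac t{2\tau})e^{-t/(2\tau)}$ and $a_ne^{-t/(4\tau)}$. The Duhamel kernels $(t/\tau)e^{-t/(2\tau)}$ and $e^{-t/(4\tau)}$ are bounded by $1$. Hence
\[
(w(2\tau),\psi_n)=(2e^{-1}-e^{-1/2})a_n+O(2^{-n}\tau)\gtrsim2^{-n}\tau^{1/2}.
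\]
It follows that $\|w(2\tau)\|_2\gtrsim2^{-n}\tau^{1/2}$ and $\|\nabla w(2\tau)\|_2\ge(\lambda_n-1)(w(2\tau),\psi_n)\gtrsim2^{-n}$. Since $\rho(\tau_n)\le4^{-n}$, we obtain \eqref{sharp}. This completes the proof of Theorem~\ref{thm:L2}.
\end{proof}

\section{Global $H^1$-convergence}\label{sec:global}

\subsection{Necessity of condition (G)}
Condition (G) always holds for $\mu=-1$, so let $\mu=1$. We call $v$ \emph{stable} if it is global and, for every $\eps>0$, all data sufficiently close to $f$ in $H^1$ give global solutions $\tilde v$ of \eqref{NLH} with $\sup_{t\ge0}\|\tilde v(t)-v(t)\|_{H^1}\le\eps$. The implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:global} follows from the next two statements.

\begin{lemma}
Statement \textup{(ii)} of Theorem~\ref{thm:global} implies that $v$ is stable.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\eps\in(0,\delta_0]$ and data $f^n\to f$ in $H^1$ whose solutions $v^n$ either are not global or leave the $\eps$-neighborhood of $v$. In both cases there is a time $t_n$, less than the existence time $T^n$ of $v^n$, with
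\[
\|v^n(t_n)-v(t_n)\|_{H^1}>\eps.
\]
If $T^n<\infty$, this follows from Lemma~\ref{lem:cont}(ii) with $\phi=v(T^n)$.

Apply Theorem~\ref{thm:H1} to the fixed data $(f^n,0)$. We find $\tau_n$, strictly decreasing to $0$, such that the solution $u_{\tau_n}$ with these data exists at time $t_n$ and satisfies $\|u_{\tau_n}(t_n)-v(t_n)\|_{H^1}>\eps$. Set $f_{\tau_n}=f^n$, $f_\tau=f$ for all other $\tau$, and $g_\tau=0$. This family satisfies (A) and violates (ii).
\end{proof}

\begin{proposition}
If $\mu=1$ and $v$ is stable, then $p\ge p_0$ and $\|v(t)\|_{H^1}\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For any global solution $\tilde v$ of \eqref{NLH},
\begin{equation}\label{pot}
(\pt-\Delta)(\tilde v-v)=V[\tilde v](\tilde v-v),\qquad V[\tilde v]:=p\int_0^1|s\tilde v+(1-s)v|^{p-1}\,ds.
\end{equation}
The potential $V[\tilde v]$ is the difference quotient in \eqref{quot}. By \eqref{quot} and Lemma~\ref{lem:form}, the comparison principle of Lemma~\ref{lem:comp} applies to $V[\tilde v]$ and to $|v|^{p-1}$.

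\smallskip
\emph{Step 1: $p\ge p_0$.} Suppose that $p<p_0$. Choose $\gamma$ with $d/2<\gamma<2/(p-1)$, and put $k(x):=(1+|x|^2)^{-\gamma/2}\in H^1$. For small $\eta>0$, the solution $\tilde v$ with data $f+\eta k$ is global. By comparison and \eqref{quot}, the difference $z:=\tilde v-v$ is nonnegative and satisfies $(\pt-\Delta)z\ge c_pz^p$.

Fix $T\ge1$ and set $m(t):=(e^{(T-t)\Delta}z(t))(0)$, which is finite and continuous on $[0,T)$. Duhamel's formula and Jensen's inequality give
\[
m(t)\ge m(0)+c_p\int_0^tm(s)^p\,ds\qquad(0\le t<T).
\]
Hence $c_p(p-1)T\le m(0)^{1-p}$. But $m(0)=\eta(e^{T\Delta}k)(0)\gtrsim\eta T^{-\gamma/2}$. Thus $T\le C_\eta T^{\gamma(p-1)/2}$, which is false for large $T$.

\smallskip
\emph{Step 2: a pointwise bound.} We may assume $f\ne0$. Since $|f|\in H^1$, stability provides $\eta>0$ such that the solutions $v_\pm$ with data $f\pm\eta|f|$ are global and stay within distance $1$ of $v$ in $H^1$. Put
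\[
z_0:=e^{t\Delta}|f|,\qquad z_\pm:=\pm\eta^{-1}(v_\pm-v),\qquad V_0:=0,\qquad V_\pm:=V[v_\pm].
\]
Each $z_j$, $j\in\{0,+,-\}$, solves $(\pt-\Delta)z_j=V_jz_j$ with $z_j(0)=|f|$. We have $(\pt-\Delta)(z_0-z_\pm)\le V_\pm(z_0-z_\pm)$, so comparison gives $z_\pm\ge z_0>0$ for $t>0$. In particular, $v_-<v<v_+$.

Where $v\ge0$, the definition \eqref{pot} gives $V_+\ge p|v|^{p-1}$. Where $v\le0$, it gives $V_-\ge p|v|^{p-1}$. By \eqref{quot}, both potentials are at least $c_p|v|^{p-1}$ everywhere. Therefore
\begin{equation}\label{gain}
V_++V_-\ge(p+c_p)|v|^{p-1}.
\end{equation}
Since $2^{-s}>1-s$ for $s>0$, we have $p+c_p>2$. Hence
\[
\alpha_+=\alpha_-:=\frac1{p+c_p},\qquad\alpha_0:=1-\frac2{p+c_p}
\]
are \emph{positive} numbers with sum $1$. Define $G:=z_0^{\alpha_0}z_+^{\alpha_+}z_-^{\alpha_-}$. Then $G\in C([0,\infty);L^2)$ and $G(0)=|f|$. For $t>0$, a direct computation gives
\[
\frac{(\pt-\Delta)G}G=\sum_j\alpha_jV_j+\sum_j\alpha_j|\nabla\log z_j|^2-\Bigl|\sum_j\alpha_j\nabla\log z_j\Bigr|^2\ge|v|^{p-1},
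\]
where we used convexity and \eqref{gain}. Since $(\pt-\Delta)v=|v|^{p-1}v$, Lemma~\ref{lem:comp} applied to $\pm v-G$ yields $|v|\le G$.

\smallskip
\emph{Step 3: decay.} Let $q\in\{2,p+1\}$. The functions $z_\pm(t)$ are bounded in $L^q$, so H\"older's inequality gives
\[
\|v(t)\|_q\le\|G(t)\|_q\le C_\eta\|e^{t\Delta}|f|\|_q^{\alpha_0}\to0\qquad(t\to\infty).
\]
The nonincreasing function $E(v(t))$ therefore has a limit $E_\infty\ge0$, and $\|\nabla v(t)\|_2^2\to2E_\infty$. By \eqref{mass}, $\frac d{dt}\|v\|_2^2\to-4E_\infty$. This forces $E_\infty=0$, and so $\|v(t)\|_{H^1}\to0$.
\end{proof}

\subsection{$\dot H^1$-decay order}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
There is $T_0$ such that, for $t\ge T_0$ and small $\tau$,
\[
\|\nabla\ut(t)\|_2^2+\tau\|\pt\ut(t)\|_2^2\le4E_\tau(t),\qquad\|\nabla v(t)\|_2^2\le4E(v(t)).
\]
For $\mu=-1$ this is trivial. For $\mu=1$ it follows from \eqref{GN2}, because $\|v(t)\|_Y\to0$ as $t\to\infty$ and $\sup_t\|w\|_Y\to0$ as $\tau\to0$.

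Put $Q(T):=\int_T^\infty(\|\nabla v\|_2^2+\|v\|_{p+1}^{p+1})\,dt$. By Lemma~\ref{lem:v}, $Q(T)\to0$ as $T\to\infty$. Since $p\le p_1$, the function $E_\tau$ is nonincreasing. So for $T\ge T_0$ and $t\ge2T$,
\begin{align*}
tE_\tau(t)&\le2\int_{t/2}^tE_\tau(s)\,ds\\
&\lesssim Q(T)+\int_0^\infty\bigl(\|\nabla w\|_2^2+\|w\|_{p+1}^{p+1}+\tau\|\pt\ut\|_2^2\bigr)\,ds.
\end{align*}
The last integral tends to $0$ as $\tau\to0$ by Proposition~\ref{prop:L2}. In the same way $tE(v(t))\lesssim Q(T)$, which proves the assertion about $v$. Thus the supremum in the theorem, restricted to $t\ge2T$, is at most $CQ(T)^{1/2}+o(1)$.

On $[t_\tau,2T]$ the supremum tends to $0$ by Lemma~\ref{lem:layer}. On $[0,t_\tau]$ it is $O(t_\tau^{1/2})$ by \eqref{bound}. Let $\tau\to0$ and then $T\to\infty$.
\end{proof}

\section{Convergence of the existence time}\label{sec:life}

By Theorem~\ref{thm:L2}, only the upper bound for $T_\tau$ remains. We may assume that $\mu=1$, $p<p_1$ and $T:=\Tm<\infty$. We use the theorem of Giga, Matsui and Sasayama \cite{GMS04}: for $1<p<p_1$, a solution of the focusing equation on $\R^d$, of any sign, that is bounded before its blow-up time $T$ satisfies
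\begin{equation}\label{typeI}
\|v(t)\|_\infty\le C(T-t)^{-1/(p-1)}\qquad(T/2\le t<T).
\end{equation}
The blow-up of the energy is a known phenomenon (compare \cite{Zaa00,Qui03}), and we include a short derivation from \eqref{typeI}.

\begin{lemma}\label{lem:blow}
As $t\uparrow T$, we have $E(v(t))\to-\infty$ and $\|v(t)\|_2^2/|E(v(t))|\to0$.
\end{lemma}

\begin{proof}
Comparison with the equation $y'=y^p$ gives $\|v(t)\|_\infty\ge c(T-t)^{-1/(p-1)}$. So there are $\lambda_n\downarrow0$ and $x_n\in\R^d$ such that
\[
v_n(s,y):=\lambda_n^{2/(p-1)}v(T+\lambda_n^2s,x_n+\lambda_ny),\qquad-\frac T{2\lambda_n^2}<s<0,
\]
satisfies $|v_n(-1,0)|\ge c/2$. By \eqref{typeI}, $|v_n|\le C|s|^{-1/(p-1)}$. By interior parabolic estimates, a subsequence converges locally uniformly on $(-\infty,0)\times\R^d$ to a nonzero function $v_\infty$.

If $E(v(t))$ were bounded below, then \eqref{env} and $p<p_1$ would give
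\[
\iint|\partial_sv_n|^2\,dy\,ds\le\lambda_n^{\frac4{p-1}+2-d}\int_0^T\|\pt v\|_2^2\,dt\to0.
\]
Then $v_\infty$ would be independent of $s$, and letting $s\to-\infty$ in the bound for $v_n$ would give $v_\infty=0$. Hence $E(v(t))\to-\infty$.

For $s<t<T$, \eqref{env} also gives
\[
\|v(t)\|_2\le\|v(s)\|_2+(T-s)^{1/2}\bigl(E(f)-E(v(t))\bigr)^{1/2}.
\]
Thus $\limsup_{t\uparrow T}\|v(t)\|_2^2/|E(v(t))|\le T-s$ for every $s<T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:life}]
Fix $t_0\in(0,T)$ with $b:=-E(v(t_0))>0$. Put $\kappa:=(p-1)/4$ and take
\[
S>\frac{\|v(t_0)\|_2^2}{\kappa^2b}.
\]
We claim that $T_\tau\le t_0+S$ for small $\tau$. By Lemma~\ref{lem:blow}, $t_0+S$ can be taken arbitrarily close to $T$, so the claim proves the theorem.

Suppose that $T_\tau>t_0+S$ along a sequence $\tau\to0$, and write $u(t):=\ut(t_0+t)$. By Lemma~\ref{lem:layer}, $(u(0),\tau^{1/2}\pt u(0))\to(v(t_0),0)$ in $H^1\times L^2$. So $E_\tau(t_0)\le-b/2$ for small $\tau$. On $[0,S]$ define
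\begin{align*}
\Psi(t)&:=\tau\|u\|_2^2+\int_0^t\|u\|_2^2\,ds+(S-t)\|u(0)\|_2^2+b(t+\kappa S)^2,\\
\Lambda(t)&:=\tau\|\pt u\|_2^2+\int_0^t\|\pt u\|_2^2\,ds+b.
\end{align*}
Then
\[
\Psi'=2\tau(u,\pt u)+2\int_0^t(u,\pt u)\,ds+2b(t+\kappa S),
\]
so $(\Psi')^2\le4\Psi\Lambda$ by the Cauchy--Schwarz inequality. The equation and the energy identity give
\begin{align*}
\Psi''&=(p+3)\tau\|\pt u\|_2^2+(p-1)\|\nabla u\|_2^2+2(p+1)\int_0^t\|\pt u\|_2^2\,ds\\
&\qquad-2(p+1)E_\tau(t_0)+2b\ \ge\ (p+3)\Lambda.
\end{align*}
Hence $\Psi\Psi''\ge(1+\kappa)(\Psi')^2$, and $\Psi^{-\kappa}$ is concave and positive on $[0,S]$. Its tangent line at $0$ is therefore positive at $S$, that is, $\kappa S\Psi'(0)<\Psi(0)$. Letting $\tau\to0$, we get
\[
2b\kappa^2S^2\le S\|v(t_0)\|_2^2+b\kappa^2S^2.
\]
This contradicts the choice of $S$.
\end{proof}

\appendix
\section{Some lemmas}\label{app}

\subsection{Continuation criteria}

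\begin{proof}[Proof of Lemma~\ref{lem:cont}]
For $p<p_1$, both statements follow from the blow-up alternatives. Let $p=p_1$.

(i) We prove the stronger statement with $\|\nabla(\ut-\phi)\|_2$ in place of $\|\ut-\phi\|_{H^1}$. It is invariant under \eqref{scale}, so we may take $\tau=1$. Write $u:=u_1$, and let $T^*<\infty$ be its existence time.

The Strichartz estimates for the undamped wave equation \cite{GiVe95} state that a solution of $(\pt^2-\Delta)U=H_1+H_2$ on $J=[t_0,t]$ satisfies
\begin{multline*}
\|U\|_{Z(J)}\lesssim\|\nabla U(t_0)\|_2+\|\pt U(t_0)\|_2\\
+\|H_1\|_{L^1(J;L^2)}+\||\nabla|^{1/2}H_2\|_{L^{\frac{2(d+1)}{d+3}}(J\times\R^d)},
\end{multline*}
with $Z$ as in \eqref{Znorm}. For $H_2=\mu\cN(u)$, the fractional chain rule \cite{ChWe91} bounds the last term by $C\|u\|_{Z(J)}^p$.

Suppose that the upper limit is at most $\delta_0$. Choose $t_0<T^*$ with $T^*-t_0\le1$ and so close to $T^*$ that
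\[
\sup_{[t_0,T^*)}\bigl(\|\nabla(u-\phi)\|_2+\|\pt u\|_2\bigr)\le2\delta_0,\qquad\|\cos((t-t_0)|\nabla|)\phi\|_{Z([t_0,T^*])}\le\delta_0.
\]
Apply the estimate to $U=u-\cos((t-t_0)|\nabla|)\phi$, with $H_1=-\pt u$. We get
\[
\|u\|_{Z([t_0,t])}\le C\delta_0+C\|u\|_{Z([t_0,t])}^p\qquad(t_0\le t<T^*),
\]
where $C$ depends only on $d$. If $\delta_0$ is small, continuity in $t$ gives $\|u\|_{Z([t_0,T^*))}\le2C\delta_0$. This contradicts the blow-up criterion.

(ii) Put $q:=p+1=d(p-1)/2$. Fix $r\in(q,pq)$ and set $\alpha:=\frac d2(\frac1q-\frac1r)$. By the contraction argument in \cite{Wei81,BrCa96}, there is $\eta>0$ such that the solution with data $h\in H^1$ exists on $[0,\sigma]$ whenever $\sup_{0<t\le\sigma}t^\alpha\|e^{t\Delta}h\|_r\le\eta$. This supremum is at most
\[
C\|h-\phi\|_{H^1}+\sup_{0<t\le\sigma}t^\alpha\|e^{t\Delta}\phi\|_r,
\]
and the second term tends to $0$ with $\sigma$. So if $2C\delta_0\le\eta/2$, all data within $2\delta_0$ of $\phi$ have a common positive existence time. Taking $h=v(t)$ with $t$ close to $\Tm$ proves (ii).
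\end{proof}

\subsection{Comparison principle}

\begin{lemma}\label{lem:comp}
Let $V\ge0$, and suppose that for each $T$ there is $M$ with
\[
\int V(t)\phi^2\,dx\le\|\nabla\phi\|_2^2+M\|\phi\|_2^2\qquad(0<t\le T,\ \phi\in H^1).
\]
Let $y\in C([0,\infty);L^2)\cap C^{1,2}((0,\infty)\times\R^d)$ satisfy $(\pt-\Delta)y\le Vy$ and $y(0)\le0$. Then $y\le0$.
\end{lemma}

\begin{proof}
Let $\zeta_R:=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty$ equals $1$ near the origin, and let $y^+:=\max\{y,0\}$. Multiplying the inequality by $\zeta_R^2y^+$ gives
\[
\frac12\frac d{dt}\|\zeta_Ry^+\|_2^2+\|\nabla(\zeta_Ry^+)\|_2^2\le\int V(\zeta_Ry^+)^2\,dx+\|y^+\nabla\zeta_R\|_2^2.
\]
Hence $\frac12\frac d{dt}\|\zeta_Ry^+\|_2^2\le M\|\zeta_Ry^+\|_2^2+CR^{-2}\|y\|_2^2$ on $(0,T]$. Integrate from $0$, let $R\to\infty$, and apply Gronwall's inequality.
\end{proof}

\end{document}
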